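\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Di}{\mathbb D}
\newcommand{\Co}{\mathbb C}
\newcommand{\Ha}{\mathbb H}
\newcommand{\Ro}{\mathbb R}
\newcommand{\To}{\mathbb T}
\newcommand{\Zo}{\mathbb Z}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title[The Maximal Ideal Space of $H^\infty$ on Denjoy Domains]
{Topology of the Maximal Ideal Space of $H^\infty$ on Denjoy Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be the complement of a compact set $E$ of positive length lying on the real line or, more generally, on a $C^{1+\alpha}$ arc. We prove that the maximal ideal space $M$ of $H^\infty(\Omega)$ is the Freudenthal compactification of the union of its non-trivial Gleason parts. No thickness condition is imposed on $E$; a segment gives Brudnyi's theorem for the disk. We also prove that the trivial parts form a totally disconnected set, that $\dim M=2$, and that $H^2(M,\Zo)=0$. Consequently, $H^\infty(\Omega)$ is projective free.
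\end{abstract}
\maketitle

\section{Introduction}
Our subject is the maximal ideal space $M=M(H^\infty(\Omega))$ of the algebra of bounded holomorphic functions on a domain $\Omega$ of the Riemann sphere $\widehat\Co$. Its points are the nonzero homomorphisms $H^\infty(\Omega)\to\Co$, and the weak$^*$ topology makes it a compact Hausdorff space. We use one symbol for a function and its Gelfand transform, and identify points of $\Omega$ with evaluations. The relation $\|x-x'\|<2$, in the norm of the dual space, divides $M$ into equivalence classes called \emph{Gleason parts}. Let $M_s$ be the union of the one-point parts and let $M_a=M\setminus M_s$.

The unit disk $\Di$ is dense in $M(H^\infty(\Di))$ by Carleson's corona theorem \cite{C}, and Hoffman \cite{H} identified its $M_a$ with the union of the closures of interpolating sequences. The following facts are also known for $\Omega=\Di$:
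\begin{itemize}
\item[(1)] $M_s$ is totally disconnected (Su\'arez \cite{S2});
\item[(2)] $M$ has covering dimension $2$ (Su\'arez \cite{S1});
\item[(3)] the \v Cech cohomology group $H^2(M,\Zo)$ vanishes (Su\'arez \cite{S1});
\item[(4)] $M$ is the Freudenthal compactification of $M_a$ (Brudnyi \cite{Br2}).
\end{itemize}
Brudnyi later treated unbranched coverings of bordered Riemann surfaces; see \cite{Br3} and the survey \cite{Br4}. He also showed in \cite{Br3} that density together with (2) and (3) survives the removal of a hyperbolically rare sequence of disks, and asked whether (2) or (3) can fail for a plane domain. The resulting examples all have a border. For a \emph{Denjoy domain}, the complement of a compact set $E\subset\Ro$, the boundary may instead be an arbitrary Cantor set. Here the corona theorem is due to Garnett and Jones \cite{GJ}, but we know of no earlier result on (1)--(4) for general $E$.

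Throughout the paper, $\Omega=\widehat\Co\setminus E$, where
\begin{quote}
\emph{$E$ is a compact set of positive length contained in a $C^{1+\alpha}$ arc, $0<\alpha<1$.}
\end{quote}
By such an arc we mean the image of an injective $C^{1+\alpha}$ map $[0,1]\to\Co$ with nonvanishing derivative. Portions of $E$ of zero length are removable, so we may and do assume that every nonempty relatively open subset of $E$ has positive length. The domain $\Omega$ is dense in $M$ by \cite{GJ} and its extension to smooth curves by Moore \cite{Mo}; see also \cite{EG}.

We prove that \emph{statements {\rm(1)--(4)} hold for every such $\Omega$}. The main result is (4), which is Theorem \ref{main}. Statements (1), (2) and (3) are Corollary \ref{td} and Theorems \ref{dim} and \ref{coh}; the last two settle Brudnyi's question for this class. If $E$ is a segment, then $\Omega$ is conformally a disk and we recover the main theorem of \cite{Br2}.

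The proof of (4) follows the plan of \cite{Br2}, which combines Su\'arez's local extension theorem \cite[Th.~3.2]{S1} with the fact that the closure of a Carleson contour lies in $M_a$. Both ingredients need new proofs. For $E\subset\Ro$, the difficulty is the region where the harmonic measure of $E$ in a half-plane is small: there all of $H^\infty(\Omega)$ is almost constant on large hyperbolic disks. We obtain the extension theorem from a weighted version of Wolff's $\bar\partial$-estimate, proved in the Appendix. For the contours, we move each point a bounded distance, in a metric adapted to $E$, to a place where a single Cauchy integral can be made to oscillate.

We have neither proved nor disproved (4) for arbitrary plane domains. In that generality even the density of $\Omega$ in $M$, which we use, is an open problem.

\section{$M$ is a Perfect Compactification of $\Omega$}
Let $M_*$ be the set of points of $M$ that are not isolated in the norm topology. Then $\Omega\subset M_*\subset M_a$. Unless otherwise indicated, $\cl$ denotes closure in $M$.

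When $E\subset\Ro$ we use the following notation. The upper half-plane is $\Ha$, and $\omega$ is the Poisson integral in $\Ha$ of the indicator function of $E$. We put $g^*(z)=\overline{g(\bar z)}$ and call $g$ \emph{symmetric} if $g^*=g$; the same notation applies to differential forms. Conjugation extends to a norm-preserving homeomorphism of $M$. Every $g\in H^\infty(\Omega)$ equals $g_1+ig_2$ with $g_j$ symmetric and $\|g_j\|_\infty\le\|g\|_\infty$. A symmetric $g$ is real on $\Ro\setminus E$, so
\begin{equation}\label{real}
|\im g|\le\|g\|_\infty\,\omega\quad\text{on }\Ha.
\end{equation}
For measurable $h:E\to[-1,1]$ set
\[
F_h(z)=\frac1\pi\int_E\frac{h(\tau)\,d\tau}{\tau-z}.
\]
This function is symmetric and $|\im F_h|\le\omega$ on $\Ha$. Hence $e^{isF_h}\in H^\infty(\Omega)$ for real $s$.

We first reduce everything to this case. The idea of transferring $H^\infty(\Omega)$ to a Denjoy domain is taken from \cite{EG}.

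\begin{Lm}\label{transfer}
There are a Denjoy domain $\Omega'$ and a homeomorphism of $M'=M(H^\infty(\Omega'))$ onto $M$ which maps $\Omega'$ onto $\Omega$ and $M'_*$ into $M_*$.
\end{Lm}
\begin{proof}
Let $\gamma$ parametrize the arc. Extend it to a $C^{1+\alpha}$ function on $\Ro$ and put
\[
\rho(t+iy)=\gamma(t)+i\bigl(\gamma(t+y)-\gamma(t)\bigr).
\]
On a thin closed rectangle around $[0,1]$ this is a $C^1$ diffeomorphism with $|\bar\partial\rho|\le C|y|^\alpha$. Extend it from the rectangle to a homeomorphism of $\widehat\Co$, and let $\Omega'=\rho^{-1}(\Omega)$.

Take a smooth function $\chi$ supported in the rectangle and equal to $1$ near $[0,1]$. If $f\in H^\infty(\Omega)$ and $\|f\|_\infty\le1$, Cauchy's estimate gives $|\bar\partial(\chi\cdot f\circ\rho)|\le C|y|^{\alpha-1}$. The integral of $|\im\zeta|^{\alpha-1}|\zeta-z|^{-1}$ over $|\zeta-z|<r$ is $O(r^\alpha)$, uniformly in $z$. The Cauchy transforms of these densities are therefore uniformly bounded and equicontinuous. Subtracting them from $\chi\cdot f\circ\rho$, we obtain
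\begin{equation}\label{dec}
f\circ\rho=f_0+c,\qquad f_0\in H^\infty(\Omega'),\quad\|f_0\|_\infty\le C,
\end{equation}
where $c$ belongs to a fixed equicontinuous family in $C(\widehat\Co)$. The same argument applies to $\rho^{-1}$. Since $e^{iF_1}\in H^\infty(\Omega')$ has no continuous extension to $\widehat\Co$, it follows in particular that $H^\infty(\Omega)$ contains a nonconstant function $f$.

Given $x\in M$, choose a finite $a\in\Omega$ with $f(a)\ne f(x)$. Then $g=(f-f(a))/(z-a)$ is in $H^\infty(\Omega)$, and $1/(z-a)=g/(f-f(a))$ has a limit at $x$. Thus the coordinate $z$ extends to a continuous map $M\to\widehat\Co$. Likewise it extends to a map $Z:M'\to\widehat\Co$. Now \eqref{dec} and its counterpart for $\rho^{-1}$ show that $\rho$ extends to a homeomorphism $M'\to M$. Finally,
\[
\|\rho(x)-\rho(x')\|\le C\|x-x'\|+\sup_c|c(Zx)-c(Zx')|,
\]
and for fixed $x$ the right side tends to $0$ with $\|x-x'\|$.
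\end{proof}

The next theorem is the analogue of \cite[Th.~3.2]{S1}.

\begin{Th}\label{ext}
Let $E\subset\Ro$ and let $U\subset M$ be open. Every bounded holomorphic function $g$ on $U\cap\Omega$ extends continuously to $U$.
\end{Th}
\begin{proof}
It suffices to show that $g$ has a limit at each $x\in U$. Choose a tuple $f=(f_1,\dots,f_n)$ of symmetric functions in $H^\infty(\Omega)$ and an open ball $B\subset\Co^n$ centred at $a=f(x)$ such that $f^{-1}(B)\subset U$.

There is $\chi\in C_c^\infty(B)$, equal to $1$ near $a$, with $\bar\partial\chi(w)=O(|\im w|^{24})$. If $a\notin\Ro^n$, take its support away from $\Ro^n$. Otherwise use the almost analytic extension
\[
\chi(s+it)=\kappa(t)\sum_{|\nu|\le24}\partial^\nu\chi_0(s)\frac{(it)^\nu}{\nu!},
\]
where $\chi_0$ and $\kappa$ are smooth functions on $\Ro^n$ of small support, equal to $1$ near $a$ and $0$, respectively.

Extend $g\chi(f)$ by zero to $\Omega$, and consider the smooth forms
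\[
\mu_j=\frac{\overline{f_j-a_j}}{|f-a|^2}\,\bar\partial\bigl(g\chi(f)\bigr)
=g\sum_kA_{jk}(f)\,\overline{df_k}.
\]
The functions $A_{jk}$ and their first derivatives are $O(|\im w|^{23})$. Let $\chi_1\in C_c^\infty(B)$ be nonnegative and equal to $1$ on the support of $\chi$. By \eqref{real}, the coefficient $\psi$ of $\mu_j$ on $\Ha$ satisfies
\[
|\psi|\le C\omega^{23}|f'|,\qquad
|\partial\psi|\le C\omega^{23}\bigl(|f'|^2+\chi_1(f)|g'||f'|\bigr).
\]
The coefficient of $\mu_j^*$ satisfies the same bounds with $g^*$ and $\chi_1(\bar f)$ in place of $g$ and $\chi_1(f)$. The Cauchy--Schwarz inequality gives
\[
\Delta\bigl(|g|^2\chi_1(f)^2\bigr)\ge\chi_1(f)^2|g'|^2-C|f'|^2,
\]
and similarly for $g^*$. Hence, for large $K$, the function
\[
v=K|f|^2+|g|^2\chi_1(f)^2+|g^*|^2\chi_1(\bar f)^2
\]
satisfies the hypotheses of Proposition \ref{dbar} in the Appendix. That proposition provides bounded functions $u_j$ on $\Omega$ with $\bar\partial u_j=\mu_j$. Then
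\[
G=g\chi(f)-\sum_j(f_j-a_j)u_j
\]
belongs to $H^\infty(\Omega)$, and $g-G\to0$ at $x$.
\end{proof}

Applying the theorem to an indicator function and using Lemma \ref{transfer}, we get the following for all our domains.

\begin{Cor}\label{perfect}
If $U\subset M$ is open and $U\cap\Omega$ is the disjoint union of open sets $V$ and $V'$, then $U\cap\cl V\cap\cl V'=\emptyset$.
\end{Cor}

\begin{Rem}
That symmetric functions are almost real where $\omega$ is small is also the starting point of \cite{GJ}. The almost analytic cutoff turns this observation into an arbitrarily high power of $\omega$ in the $\bar\partial$-data.
\end{Rem}

\section{The Trivial Parts are Zero-Dimensionally Embedded}
\begin{Th}\label{base}
$M$ has a base of open sets whose boundaries lie in $M_*$.
\end{Th}
By Lemma \ref{transfer}, we may assume in this section and the next two that $E\subset\Ro$. Let $\lambda$ be the distance on $\Ha$ given by the length element $\omega(z)|dz|/\im z$. It is at most the hyperbolic distance, given by $|dz|/\im z$.

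A nonnegative harmonic function $k$ on $\Ha$ satisfies $|\nabla k|\le k/\im z$. Applying this to $\omega$ and $\omega+\im F$, we find that for holomorphic $F$
\begin{equation}\label{grad}
|\im F|\le\omega\quad\Longrightarrow\quad|F'|\le3\omega/\im z.
\end{equation}
In view of \eqref{real}, evaluations at points of $\Ha$ therefore satisfy
\begin{equation}\label{norm}
\|\mathrm{ev}_z-\mathrm{ev}_{z'}\|\le6\lambda(z,z').
\end{equation}

A sequence $\{z_n\}\subset\Ha$ is \emph{Carleson}, with constant $C_0$, if $\sum_{z_n\in Q}\im z_n\le C_0|I|$ for every box $Q=I\times(0,|I|]$. Put
\[
Y_0=\{t+iy:\ 0<y\le\dist(t,E)\}.
\]
On $Y_0$ we have $\omega(t+iy)\le2y/(\pi\dist(t,E))$. Thus every point of $Y_0$ is within $\lambda$-distance $1$ of the Lipschitz graph $y=\dist(t,E)$. A maximal hyperbolically $1$-separated subset of this graph in $\Ha$ is a Carleson sequence $Z_0$, and $Y_0$ lies within bounded $\lambda$-distance of $Z_0$.

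\begin{Prop}\label{contour}
If $Y\subset\Ha$ lies within bounded $\lambda$-distance of a Carleson sequence, then $\cl Y\subset M_*$.
\end{Prop}
\begin{proof}
Replace the terms of the sequence that lie in $Y_0$ by the sequence $Z_0$. Every term $t+iy$ now has $\dist(t,E)\le y$. Density points are dense in $E$, so after horizontal shifts of size at most $2y$ the sequence has the form $z_n=t_n+iy_n$, with $t_n$ a density point of $E$. It is still Carleson, say with constant $C_0$.

\smallskip\noindent\emph{Step 1. Selection of segments.}
Let $\delta\in(0,1/2]$ be a number, to be chosen in terms of $C_0$ alone. Since $\omega(t_n+iy)\to1$ as $y\to0$, there are $0<a_n<b_n<y_n$ with
\[
\int_{b_n}^{y_n}\omega(t_n+iy)\frac{dy}y=3\delta^{-1/2},\qquad
\int_{a_n}^{b_n}\omega(t_n+iy)\frac{dy}y=40.
\]
Some point $p_n=t_n+ic_n$ with $b_n\le c_n\le y_n$ satisfies
\begin{equation}\label{small}
b_n\le\delta\,\omega(p_n)^2c_n.
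\end{equation}
Otherwise $\omega(t_n+iy)<(b_n/(\delta y))^{1/2}$ on $[b_n,y_n]$, and the first integral would be less than $2\delta^{-1/2}$.

Keep only a maximal family of the segments $\Sigma_n=t_n+i[a_n,y_n]$ with mutual $\lambda$-distances greater than $2$. The set $Y$ lies within bounded $\lambda$-distance of the remaining segments, and their mutual hyperbolic distances also exceed $2$.

The remaining $p_n$ form a Carleson sequence with constant $C_0+1$. Indeed, if $p_n$ lies in a box $Q$, then either $z_n\in Q$ or $\Sigma_n$ meets the top side of $Q$. That side has hyperbolic length $1$, so it meets at most one segment. The M\"obius invariant form of Carleson's embedding theorem \cite[Chs.~I, VI]{Ga}, applied to the indicator function of $E$, now gives
\begin{equation}\label{embed}
\sum_m\omega(p_m)^2\frac{c_m\im\zeta}{|p_m-\bar\zeta|^2}\le C_1\omega(\zeta),
\qquad\zeta\in\Ha,
\end{equation}
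where $C_1$ depends only on $C_0$.

\smallskip\noindent\emph{Step 2. Disjoint subsets of $E$.}
Put
\[
A_n=(t_n-b_n,t_n+b_n),\qquad
D_n=E\cap A_n\cap\bigcup_{m\ne n,\ b_m\le b_n}A_m.
\]
The sets $E_n=(E\cap A_n)\setminus D_n$ are pairwise disjoint. Writing $\omega(\zeta,D)$ for the harmonic measure of $D\subset\Ro$ in $\Ha$, we claim that
\begin{equation}\label{loss}
\omega(\zeta,D_n)\le11C_1\delta\,\omega(\zeta)
\qquad\text{for }\zeta=t_n+iy,\quad a_n\le y\le b_n.
\end{equation}
Suppose that $m\ne n$, $b_m\le b_n$ and $A_m\cap A_n\neq\emptyset$. Then
\[
H:=\max\bigl(|t_m-t_n|/2,\ y,\ b_m\bigr)\in[a_n,b_n].
\]
If $H\le y_m$, the points $t_m+iH\in\Sigma_m$ and $t_n+iH\in\Sigma_n$ are at hyperbolic distance at most $2$, which is impossible. Hence $b_m\le c_m\le y_m<H$, and so $H\le|t_m-\zeta|$. It follows that $b_m\le\delta c_m\le|t_m-\zeta|/2$ and $|p_m-\bar\zeta|\le2|t_m-\zeta|$. Therefore
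\[
\omega(\zeta,A_m)\le\frac{8b_my}{\pi|t_m-\zeta|^2}
\le\frac{11\,b_my}{|p_m-\bar\zeta|^2}.
\]
Summing over $m$ and using \eqref{small} and \eqref{embed} proves \eqref{loss}.

\smallskip\noindent\emph{Step 3. An oscillating function.}
Let $h(\tau)=\operatorname{sign}(\tau-t_n)$ on $E_n$, and $h=0$ on the rest of $E$. Put $w_n=t_n+ia_n$ and $w_n'=t_n+ib_n$. Fix $n$, write $s=\tau-t_n$, $a=a_n$, $b=b_n$, and set
\[
k(s)=\frac{|s|}{s^2+a^2}-\frac{|s|}{s^2+b^2},\qquad
\kappa(s)=\int_a^b\frac{dy}{s^2+y^2}.
\]
By Fubini's theorem and \eqref{loss},
\[
\int_E\kappa\,d\tau=40\pi,\qquad\int_{D_n}\kappa\,d\tau\le440\pi C_1\delta.
\]
Since $b/a\ge e^{40}$, both $k$ and $\kappa$ lie between $1/(5|s|)$ and $2/|s|$ for $a\le|s|\le b$. Their integrals over the remaining values of $s$ are at most $2$ and $4$, respectively. Consequently, with $J=\{\tau\in E:a\le|s|<b\}$,
\begin{align*}
\pi\re\bigl(F_h(w_n)-F_h(w_n')\bigr)
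&=\int_Eh(\tau)\operatorname{sign}(s)k(s)\,d\tau
\ge\int_Jk-2\int_{J\cap D_n}k-2\\
&\ge\frac{40\pi-4}{10}-8800\pi C_1\delta-2.
\end{align*}
Choose $\delta$ with $8800\pi C_1\delta\le1$. Then $\re(F_h(w_n)-F_h(w_n'))\ge1$, while $|F_h(w_n)-F_h(w_n')|\le120$ by \eqref{grad}. Thus $g=\exp(iF_h/120)\in H^\infty(\Omega)$ satisfies
\begin{equation}\label{osc}
\inf_n|g(w_n)-g(w_n')|>0.
\end{equation}

\smallskip\noindent\emph{Step 4. Passage to the limit.}
Let $x\in\cl Y$ and $\eta>0$. Each $z\in Y$ is the initial point of a curve of uniformly bounded $\lambda$-length passing through $w_n'$ and $w_n$ for some $n$. Choose points $z=z^0,\dots,z^l$ along it, including $w_n'$ and $w_n$, with $\lambda(z^j,z^{j+1})\le\eta$ and with $l$ independent of $z$.

Let $z\to x$ along a net for which each $z^j$ converges to some $x^j\in M$. By \eqref{norm}, $\|x^j-x^{j+1}\|\le6\eta$. By \eqref{osc}, the points $x=x^0,\dots,x^l$ are not all equal. The first one different from $x$ is within norm distance $6\eta$ of $x$. Hence $x\in M_*$.
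\end{proof}

\begin{proof}[Proof of Theorem \ref{base}]
Let $x\in M$, $f\in H^\infty(\Omega)$, $\|f\|_\infty=1$, $f(x)=0$, and $0<\delta<1$. Finite intersections of the sets $\{|f|\le\delta\}$ form a neighbourhood base at $x$. It is therefore enough to find, inside one such set, an open neighbourhood of $x$ with boundary in $M_*$.

Carleson's construction (\cite{C}, \cite[Ch.~VIII]{Ga}; we use the form recorded in \cite[Sect.~2]{Br2}) gives $\varepsilon>0$ and an open set $O_+$ with
\[
\Ha\cap\{|f|<\varepsilon\}\subset O_+\subset\Ha\cap\{|f|<\delta\},
\]
whose boundary in $\Ha$ lies within bounded hyperbolic distance of an interpolating, hence Carleson, sequence. Choose $O_-$ in the lower half-plane in the same way, and put $O=O_+\cup O_-$.

Let $K$ be the closure in $M$ of the union of these two boundaries and $(\Ro\cup\{\infty\})\setminus E$. The last set lies in $\cl Y_0$. By Proposition \ref{contour} and symmetry, $K\subset M_*$.

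The interior $\widehat O$ of $\cl O$ satisfies $\{|f|<\varepsilon\}\subset\widehat O\subset\{|f|\le\delta\}$. With $U=M\setminus K$, the set $O\cap U$ is open and closed in $U\cap\Omega$. By Corollary \ref{perfect}, a point of $U\cap\cl O$ has a neighbourhood whose trace on $\Omega$ lies in $O$, so it belongs to $\widehat O$. Thus $\partial\widehat O\subset K$.
\end{proof}

The sets of this base meet $M_s$ in relatively clopen sets, which gives

\begin{Cor}\label{td}
$M_s$ is totally disconnected.
\end{Cor}

\section{$\dim M=2$}
The function $q=\im F_1=-\log|e^{iF_1}|$ is continuous on $M$. It equals $\omega$ on $\Ha$ and is odd under conjugation. Put $M_{\Ro}=\{q=0\}$. By \eqref{real}, symmetric functions are real on $M_{\Ro}$, so conjugation fixes each of its points. Hence $M_{\Ro}\subset\cl\Ha$.

Let $X=M(H^\infty(\Ha))$. The function $\omega$ extends continuously to $X$, and we put $W=\{\omega>0\}\subset X$.

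\begin{Lm}\label{thick}
$M\setminus M_{\Ro}$ is homeomorphic to the disjoint union of two copies of $W$.
\end{Lm}
\begin{proof}
Restriction of functions gives a continuous map $W\to\{q>0\}$. By Theorem \ref{ext}, every function in $H^\infty(\Ha)$ extends continuously to $\{q>0\}$, which gives a continuous map in the opposite direction. Both maps are the identity on the dense set $\Ha$, so they are mutually inverse. Conjugation takes care of $\{q<0\}$.
\end{proof}

The proof of the next lemma adapts the bottleneck argument from the geometry of quasi-trees; cf.\ \cite{Ma}.

\begin{Lm}\label{thin}
$\dim M_{\Ro}\le1$.
\end{Lm}
\begin{proof}
Fix a finite open cover of $M_{\Ro}$. There are a tuple $f$ of symmetric functions and $\delta>0$ such that each $S\subset M_{\Ro}$ with $\operatorname{diam}f(S)\le19\delta$ lies in a member of the cover. For a small $\varepsilon>0$, let $T=\{z\in\Ha:\omega(z)<\varepsilon\}$. Then $M_{\Ro}\subset\cl T$, and the components of $T$ are simply connected by the maximum principle.

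Call a curve in $T$ \emph{short} if its image under $f$ has diameter at most $\delta$, and call two points \emph{neighbours} if a short curve joins them. In each component of $T$, let $d(p,p')$ be the least number of short curves in a chain from $p$ to $p'$. Fix a point $o$ in the component, and call $d(o,p)$ the \emph{level} of $p$. Divide the points of each level into \emph{pieces}, the classes of the equivalence relation generated by being neighbours of that level.

We claim that $d(p,p')\le9$ for $p,p'$ in the same piece. Let $k$ be their level. They are joined by a curve $\gamma$ all of whose points have level at least $k-1$.

Let $z$ lie on the hyperbolic geodesic $[p,p']$ of the component. Take a conformal map $\varphi$ of $\Di$ onto the component with $\varphi(0)=z$ and $[p,p']\subset\varphi((-1,1))$. By \eqref{real}, $f\circ\varphi-f(z)$ has imaginary part $O(\varepsilon)$, and hence $H^2$ norm $O(\varepsilon)$. If $\varepsilon$ is small in terms of $f$ and $\delta$, the radial maximal theorem gives one radius in the upper and one in the lower half-disk on which $|f\circ\varphi-f(z)|\le\delta/2$. Let $S_z$ be the image of their union. Any two points of $S_z$ are neighbours, and every curve in $T$ from $p$ to $p'$ meets $S_z$. In particular $\gamma$ does, so all points of $S_z$ have level at least $k-2$.

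For each $z\in[p,p']$, either all curves in $T$ from $o$ to $p$ meet $S_z$, or all curves in $T$ from $o$ to $p'$ do. The first alternative holds at $z=p$ and the second at $z=p'$. So there are neighbours $z,z'\in[p,p']$ satisfying the first and the second, respectively. A minimal chain from $o$ to $p$ can meet $S_z$ only in its last three curves, whence $d(p,z)\le4$. Likewise $d(p',z')\le4$, and the claim follows.

Since $f$ is bounded, we can group the pieces of even level into finitely many sets $P$ with $\operatorname{diam}f(P)\le19\delta$, and likewise those of odd level. The closed sets $M_{\Ro}\cap\cl P$ cover $M_{\Ro}$ and refine the given cover. It remains to check that those of the same parity are disjoint.

Suppose that $x\in M_{\Ro}\cap\cl P\cap\cl P'$, with $P\ne P'$ of the same parity. The neighbourhood $U=\{|f-f(x)|<\delta/2,\ |q|<\varepsilon\}$ of $x$ is invariant under conjugation. A curve in $U\cap\Omega$ joining two points of $\Ha$ can be folded by reflection and then pushed into $U\cap\Ha$, where it is short. Neighbours whose levels have equal parity belong to the same piece. Thus no component of $U\cap\Omega$ meets both $P$ and $P'$, contrary to Corollary \ref{perfect}.
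\end{proof}

\begin{Th}\label{dim}
$\dim M=2$.
\end{Th}
\begin{proof}
By Lemma \ref{thick} and Su\'arez's theorem that $\dim X=2$, every compact set disjoint from $M_{\Ro}$ has dimension at most $2$. Together with Lemma \ref{thin}, this gives $\dim M\le2$ by \cite[Th.~9-11]{N}. Equality holds because $M$ contains a disk.
\end{proof}

\section{$H^2(M,\Zo)=0$}
We use the following facts about $X$ and its sets $X_a$ and $X_s$; see \cite{H}, \cite[Ch.~X]{Ga} and \cite[Sect.~2.2]{Br1}.
\begin{itemize}
\item[(a)] $X_a$ is open and is the union of the closures of interpolating sequences. It contains the closure of any set within bounded hyperbolic distance of a Carleson sequence.
\item[(b)] Let $B$ be the Blaschke product of an interpolating sequence $\{z_n\}_{n\in\Lambda}$, and let $r>0$ be small. The set $N=\{x\in X:|B(x)|<r\}$ meets $\Ha$ in disks $V_n\ni z_n$ with disjoint closures and uniformly small hyperbolic diameters. Each is mapped conformally by $B$ onto $r\Di$, and the resulting map extends to a homeomorphism $N\to r\Di\times\beta\Lambda$.
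\end{itemize}
In particular, bounded hyperbolically Lipschitz functions on $\Ha$ extend continuously to $X_a$.

The next lemma joins zeros to the boundary by slits, as in Treil's work \cite{T}. Here the slits must avoid the region where $\omega$ is small.

\begin{Lm}\label{slits}
Let $\{z_n\}$ be interpolating for $H^\infty(\Ha)$, with $\omega(z_n)\ge\varepsilon>0$. There is $\Pi\in C(X)$, equal to $1$ on $X\setminus W$, which has a zero of index $1$ at each $z_n$ and is bounded away from zero on $\Ha$ outside any fixed hyperbolic neighbourhood of the sequence.
\end{Lm}
\begin{proof}
Constants may depend on $\varepsilon$ and the sequence. Put $y_n=\im z_n$ and $L=2/\varepsilon$. Let $I_n$ be the interval with centre $\re z_n$ and radius $Ly_n$. The complement of $I_n$ has harmonic measure at most $\varepsilon/2$ at $z_n$, so $|E\cap I_n|\ge2c|I_n|$ for some $c>0$.

Remove from $I_n$ its maximal dyadic subintervals in which $E$ has density less than $c$. The remaining set $G_n$ has measure at least $c|I_n|$, and
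\[
\omega(t+iy)\ge c'>0\qquad\text{for }t\in G_n,\quad 0<y\le y_n.
\]
By the Carleson condition, $\sum_{y_m\le y_n}|9I_m\cap I_n|\le C|I_n|$. We can therefore choose $t_n\in G_n$ lying in at most $C_2$ of the intervals $9I_m$ with $y_m\le y_n$. Then, for every interval $J$,
\begin{equation}\label{count}
\#\{m:\ t_m\in J,\ |J|\le4(1+L)y_m\}\le C_2.
\end{equation}
Indeed, in any finite set of these indices take $n$ with $y_n$ largest; then $t_n\in9I_m$ for all $m$ in that set.

Define a function $\Phi(\xi+i\eta)$ on $\Ha$ as follows. Outside the triangle $|\xi|<\eta<2$ it equals $1$. For $|\xi|\le\eta\le1/2$ it equals $-e^{i\pi\xi/\eta}$. On the remaining trapezoid, put $\Phi(i+s(w-i))=s\Phi(w)$ for boundary points $w$ and $0\le s\le1$. This function is hyperbolically Lipschitz, $|\Phi|\le1$, and its only zero is $i$, of index $1$. Set
\[
\Phi_n\bigl(t_n+\xi y_n+\eta(z_n-t_n)\bigr)=\Phi(\xi+i\eta),\qquad
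\Pi=\prod_n\Phi_n.
\]
These changes of variables are uniformly bi-Lipschitz for the hyperbolic metric. The function $\Phi_n$ equals $1$ outside a triangle on which $|\re z-t_n|\le(1+L)\im z$ and $\im z\le2y_n$. By \eqref{count}, each point lies in at most $C_2$ triangles. So $\Pi$ is hyperbolically Lipschitz and has the required zeros and lower bounds.

The triangles lie within bounded hyperbolic distance of the points $t_n+i2^{-k}y_n$, $k\ge0$. These points form a Carleson sequence: for a box over $J$, use the Carleson condition on $\{z_n\}$ for the indices with $y_n\le|J|$, and \eqref{count} for the others. By (a), $\Pi=1$ near $X_s$, so $\Pi$ extends continuously to all of $X$. By Harnack's inequality, $\omega$ is bounded below on the triangles. Hence $\Pi=1$ on $X\setminus W$.
\end{proof}

\begin{Th}\label{coh}
$H^2(M,\Zo)=0$.
\end{Th}
\begin{proof}
All coefficients are integers, and $H_c^*$ denotes \v Cech cohomology with compact supports. In the exact sequence
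\[
H_c^2(M\setminus M_{\Ro})\to H^2(M)\to H^2(M_{\Ro})
\]
the last group vanishes by Lemma \ref{thin}. By Lemma \ref{thick}, it suffices to prove that $H_c^2(W)=0$.

Since $\dim X_s=0$ \cite{S2}, the map $H_c^2(W\cap X_a)\to H_c^2(W)$ is onto. Since $\dim X=2$, the group $H^3_c$ vanishes for open subsets of $X$. The Mayer--Vietoris sequence then shows that $H_c^2(W)$ is generated by the images of the groups $H_c^2(N)$, where $N$ runs over any open cover of $W\cap X_a$. By (a) and Harnack's inequality, we may take for $N$ sets as in (b) with $\inf_n\omega(z_n)>0$.

For such a set,
\[
H_c^2(N)=H^2(X,X\setminus N)=C(\beta\Lambda,\Zo).
\]
This group is generated by the indicator functions of subsets $\Lambda'\subset\Lambda$. Apply Lemma \ref{slits} to $\{z_n\}_{n\in\Lambda'}$. The resulting function $\Pi$ does not vanish on $X\setminus N$, and so defines a class in $H^1(X\setminus N)$. The coboundary of this class takes at $n\in\Lambda$ the winding number of $\Pi$ on $\partial V_n$. It is therefore the indicator function of $\Lambda'$. Its image in $H_c^2(W)=H^2(X,X\setminus W)$ is the coboundary of the class of $\Pi|_{X\setminus W}=1$, which is zero.
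\end{proof}

A commutative unital Banach algebra whose maximal ideal space is connected, has dimension at most $2$, and has trivial $H^2(\cdot\,,\Zo)$ is projective free \cite[Cor.~1.4]{BS}. Thus we obtain

\begin{Cor}
Every finitely generated projective $H^\infty(\Omega)$-module is free.
\end{Cor}

\section{$M$ is the Freudenthal Compactification of $M_a$}
A Hausdorff space $S$ is \emph{semicompact} if it has a base of open sets with compact boundaries. A compactification of $S$ is a compact Hausdorff space containing $S$ as a dense, not necessarily open, subspace. Consider the compactifications having a base of open sets whose boundaries lie in $S$. For semicompact $S$ there is a largest one, which maps continuously onto each of the others by a map fixing $S$. This is the \emph{Freudenthal compactification} $\gamma(S)$ \cite{F,Mr}.

\begin{Th}\label{main}
Let $E$ be a compact set of positive length on a $C^{1+\alpha}$ arc, and let $\Omega=\widehat\Co\setminus E$. Then $M_a$ is semicompact, and its identity map extends to a homeomorphism of $M(H^\infty(\Omega))$ onto $\gamma(M_a)$.
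\end{Th}
\begin{proof}
The set $M_a$ contains $\Omega$, so it is dense in $M$. By Theorem \ref{base}, $M$ has a base of open sets with boundaries in $M_a$. In particular, $M_a$ is semicompact.

Let $Y$ be another compactification of $M_a$ with such a base. We must extend the identity of $M_a$ to a continuous map $M\to Y$. By Taimanov's theorem \cite[Th.~3.2.1]{En}, it is enough to show that for disjoint closed sets $A_1,A_2\subset Y$ the closures in $M$ of $A_1\cap M_a$ and $A_2\cap M_a$ are disjoint.

Suppose that $x$ lies in both closures. Then $x\notin M_a$, since $M$ and $Y$ induce the same topology on $M_a$. A finite union of basic sets gives an open set $O\subset Y$ with
\[
A_1\subset O,\qquad A_2\cap\cl_YO=\emptyset,\qquad K:=\partial_YO\subset M_a.
\]
As $K$ is compact, $U=M\setminus K$ is an open neighbourhood of $x$. The set $U\cap\Omega$ is the disjoint union of the open sets $V=\Omega\cap O$ and $V'=\Omega\setminus\cl_YO$. Since $\Omega$ is dense in $M_a$, we have $x\in\cl V\cap\cl V'$. This contradicts Corollary \ref{perfect}.
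\end{proof}

\begin{Rem}
(1) The last argument is an instance of Sklyarenko's description of $\gamma(S)$ by means of perfect compactifications \cite{Sk}. It applies equally to every set $S$ with $M_*\subset S\subset M$.

(2) For the disk, $M_a$ is open and its parts are analytic disks. We neither use nor assert these properties for general $E$.
\end{Rem}

\section{Appendix: A Weighted $\bar\partial$-Estimate}
\begin{Prop}\label{dbar}
Let $E\subset\Ro$ and let $\mu$ be a smooth $(0,1)$-form on $\Omega$. Suppose that there is a bounded smooth subharmonic function $v$ on $\Ha$ such that the coefficient $\psi$ of each of $\mu$ and $\mu^*$ satisfies
\begin{equation}\label{hyp}
|\psi|\le C\omega^{23}(\Delta v)^{1/2},\qquad
|\partial\psi|\le C\omega^{23}\Delta v\qquad\text{on }\Ha.
\end{equation}
Then $\bar\partial u=\mu$ has a bounded solution on $\Omega$.
\end{Prop}
\begin{proof}
The duality argument below follows Wolff's proof of the corona theorem \cite[Ch.~VIII]{Ga}. What has to be added is the estimate \eqref{key}. For Hardy space estimates of a related kind on homogeneous sets, see \cite{Z}.

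Splitting $\mu$ into $(\mu+\mu^*)/2$ and $(\mu-\mu^*)/(2i)$, we may assume that it is symmetric. The hypotheses are conformally invariant, so we replace $\Ha$ by $\Di$, and $E$ by a subset of the circle $\To$. Replacing $v$ by $e^{v-\sup v}$, we may also assume that $0<v\le1$ and $|\nabla v|^2\le\Delta v$.

We first show that every polynomial $\varphi\not\equiv0$ with $\varphi(0)=0$ satisfies
\begin{equation}\label{key}
\int_\Di\omega^{23}\Bigl(|\varphi|\Delta v+\frac{|\varphi'|^2}{|\varphi|}\Bigr)
\log\frac1{|z|}\,dA
\le C\Bigl(\int_E|\varphi|+\int_{\To\setminus E}|\re\varphi|\Bigr).
\end{equation}
Put $m(\zeta)=|\zeta|e^{\theta^2}$, where $\theta=\arcsin(\im\zeta/|\zeta|)$, and $m(0)=0$. Off the imaginary axis,
\[
\Delta\log m=2|\zeta|^{-2},\qquad|\nabla\log m|^2\le11|\zeta|^{-2}.
\]
Let $S=\omega^{23}e^vm(\varphi)$, and consider the vectors $a=23\nabla\log\omega$ and $b=\nabla(v+\log m(\varphi))$. We have
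\[
|a+b|^2-\frac{|a|^2}{23}\ge-\frac{|b|^2}{22},\qquad
|b|^2\le2\Delta v+22\Bigl|\frac{\varphi'}\varphi\Bigr|^2.
\]
Since $\omega$ is harmonic, it follows that where $\re\varphi\ne0$,
\begin{equation}\label{lap}
\frac{\Delta S}S=-\frac{|a|^2}{23}+\Delta v+2\Bigl|\frac{\varphi'}\varphi\Bigr|^2+|a+b|^2
\ge\frac12\Delta v+\Bigl|\frac{\varphi'}\varphi\Bigr|^2.
\end{equation}

Along the imaginary axis, the derivative of $m$ with respect to $|\re\zeta|$ equals $-c$, where $c=\pi e^{\pi^2/4}$. Hence $m_0=m+c|\re\zeta|$ is locally of class $C^{1,1}$ away from $0$. Consider
\[
\Psi=S+ce\,|\re\varphi|
=\omega^{23}e^vm_0(\varphi)+c\bigl(e-\omega^{23}e^v\bigr)|\re\varphi|.
\]
The second expression shows that, away from the zeros of $\varphi$, the singular part of $\Delta\Psi$ is nonnegative. Its absolutely continuous part is given by \eqref{lap}. The finitely many zeros are removable because $\Psi$ is continuous. Thus $\Psi$ is subharmonic and
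\[
\Delta\Psi\ge\tfrac12\,\omega^{23}\bigl(|\varphi|\Delta v+|\varphi'|^2/|\varphi|\bigr).
\]
Now $\Psi(0)=0$, and $\omega$ has radial limit $0$ almost everywhere on $\To\setminus E$. Green's formula on $|z|<r$, with $r\to1$, gives \eqref{key}.

For polynomials $\varphi$ vanishing at $0$, define
\[
\mathcal L(\varphi)=\frac2\pi\int_\Di\partial(\varphi\psi)\log\frac1{|z|}\,dA.
\]
By \eqref{hyp} and the inequality of arithmetic and geometric means, this integral converges absolutely and is bounded by a multiple of the right side of \eqref{key}. Apply the real Hahn--Banach theorem to $\re\mathcal L$ in $L^1(E;\Co)\oplus L^1(\To\setminus E;\Ro)$. It gives $k\in L^\infty(\To)$, \emph{real on $\To\setminus E$}, such that
\begin{equation}\label{mom}
\mathcal L(\varphi)=\frac1{2\pi}\int_\To\varphi k\,|dz|.
\end{equation}
Here the equality of real parts comes first, and that of imaginary parts follows on replacing $\varphi$ by $i\varphi$.

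Let $G$ be the Green potential in $\Di$ with $\Delta G=4\partial\psi$. It is dominated by a multiple of the Green potential of $\Delta v$. It is therefore bounded and, by Littlewood's theorem, has radial limit $0$ almost everywhere. Since $\partial(\psi-\bar\partial G)=0$, there is a holomorphic $h$ with $\bar\partial(G+\bar h)=\psi$.

Apply Green's formula to $z^j(G+\bar h)$ on $|z|<r$, for $j\ge1$, and let $r\to1$. This shows that the coefficient of $\bar z^j$ in $\bar h$ is $\mathcal L(z^j)$. By \eqref{mom}, the Poisson integral $P[k]$ has the same coefficients, so $P[k]-\bar h$ is holomorphic. Consequently $u=G+P[k]$ is a bounded solution on $\Di$, with real radial limits almost everywhere on $\To\setminus E$.

Extend $u$ outside the disk by $u(z)=\overline{u(1/\bar z)}$. Near a point of $\To\setminus E$, choose a smooth symmetric solution $u_1$ of $\bar\partial u_1=\mu$. On the inner side, $u-u_1$ is bounded and holomorphic with real boundary values almost everywhere. By Schwarz reflection it continues holomorphically across the circle. Hence $u$ is a bounded solution on all of $\Omega$.
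\end{proof}

\end{document}
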